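\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Twisted equivariant $KK$-theory of semi-simple Lie groups]
{A short proof of the Fok-Mathai theorem on twisted equivariant
$KK$-theory of semi-simple Lie groups}
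\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected semi-simple Lie group acting on itself by conjugation.
We give a short proof that the Baum-Connes map is bijective with coefficients
in any equivariant twist on $G$. When $\pi_1(G)$ is torsion-free, this yields
the Connes-Kasparov isomorphism and the ring structures of Fok and Mathai,
without their assumption that $G$ is linear. The proof restricts a hypothetical
obstruction class to a minimal closed invariant set. It needs no
stratification, triangulation or cover of $G$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $G$ be a connected semi-simple Lie group whose fundamental group has no
torsion, let $K$ be a maximal compact subgroup, and let both groups act on
themselves by conjugation. An equivariant twist $\tau_G^G$ on $G$ restricts to
$K$-equivariant twists $\tau_K^G$ on $G$ and $\tau_K^K$ on $K$. For suitable
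twists, $K^K_\bullet(K,\tau_K^K)$ is a ring, which Freed, Hopkins and Teleman
\cite{FHT} identified with the Verlinde ring. Fok and Mathai
\cite[Theorem 2.3]{FM} carried this ring over to the noncompact group. For
linear $G$, their theorem provides
\begin{enumerate}
\item the \emph{Baum-Connes} isomorphism
$KK^G_\bullet(G/K,(G,\tau_G^G))\cong K_\bullet(\Gamma_0(\tau_G^G)\rtimes G)$,
\item the \emph{Connes-Kasparov} isomorphism
$K_\bullet(\Gamma_0(\tau_K^G)\rtimes K)\cong
K_{\bullet+\dim G/K}(\Gamma_0(\tau_G^G)\rtimes G)$, and
\item natural identifications of all these groups with the ring
$K^K_\bullet(K,\tau_K^K)$.
\end{enumerate}
The purpose of this paper is to prove this theorem more simply. Our version,
Theorem \ref{main}, allows every twist and does not require $G$ to be linear or
to have finite center.

The substance lies in (1). Over a single conjugacy class, the isomorphism comes
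from a theorem of Chabert, Echterhoff and Nest \cite[Theorem 1.2]{CEN}, applied
to the centralizer. We quote that theorem, as \cite{FM} does. The problem is to
pass from single classes to the whole of $G$, whose orbit space is in general
not Hausdorff.

In \cite{FM} this is done geometrically. The image of the Steinberg map is
divided into semi-algebraic sets over which the map is a fiber bundle. These
sets are compactified and triangulated, and stars in the barycentric
subdivision give a closed cover of $G$. All intersections in the cover are then
stratified, and the pieces are assembled by Mayer-Vietoris sequences. The
general orbit method of \cite[\S 3]{CEN}, extended by Echterhoff, Li and Nest
\cite[\S 2]{ELN}, asks for geometric input of a similar kind: a filtration of
the space whose layers have simplicial or totally disconnected orbit spaces.

We show that a count of conjugacy classes is enough: \emph{only countably many
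classes share a given characteristic polynomial in the adjoint representation}.
If the assembly map had a nonzero cokernel, we could restrict an element of the
cokernel to a minimal closed invariant set on which it survives. For a suitable
choice of the element, the characteristic polynomial is constant on this set.
By Baire's theorem the set then contains an open conjugacy class, and deleting
that class contradicts minimality.

Three ideas are borrowed. The use of the $(1-\gamma)$-part of $K$-theory, and
the device of cutting along a fiber on which it vanishes, come from the proof
of \cite[Proposition 3.1]{CEN} on continuous fields, which is the closest
earlier argument. Minimal closed sets carrying an obstruction are classical in
dimension theory, where they are used to find Cantor manifolds
\cite[Chapter VI]{HW}. The count of conjugacy classes is a weak form of a
theorem of Richardson \cite{Ri}, and we prove it by his tangent space argument.
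What we add is their combination, which removes the need to describe the orbit
space. We use neither \cite[Proposition 3.1]{CEN}, nor the orbit method, nor
any result of \cite{FM}.

In \S\ref{compact} we collect what is needed about compact groups. In
\S\ref{twists} and \S\ref{assembly} we set up the maps and state the quoted
theorems. The standard isomorphisms there, which give (3) and reduce (2) to
(1), are the ones used in \cite{FM}. The new argument is in \S\ref{minimal}.

\section{Recollections on the compact case}\label{compact}

All spaces are second countable, locally compact and Hausdorff, all
$C^*$-algebras are separable, and all crossed products are reduced. Degrees are
taken modulo $2$. A \emph{twist} $\tau$ on a space $X$ with a group action is
an equivariant Dixmier-Douady bundle, that is, a locally trivial bundle of
algebras of compact operators with a continuous lift of the action. Its
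sections vanishing at infinity form a $C^*$-algebra $\Gamma_0(\tau)$ on which
the group acts. For a compact group $K$ we put
\[
K_K^\bullet(X,\tau)=KK^K_\bullet(\CC,\Gamma_0(\tau)),\qquad
K^K_\bullet(X,\tau)=KK^K_\bullet(\Gamma_0(\tau)^{\mathrm{op}},\CC).
\]
Some authors omit the ``op''; complex conjugation of cycles identifies the two
resulting groups.

Let $K$ be a compact connected Lie group with $\pi_1(K)$ torsion-free. Every
real representation $V$ of $K$ has an equivariant $\mathrm{Spin}^c$ structure,
because the obstruction lies in
$H^3(BK,\ZZ)\cong\operatorname{Ext}(\pi_1(K),\ZZ)=0$. We fix one for each
representation that occurs. By equivariant Bott periodicity \cite[\S 5]{Ka1},
the Dirac class
\begin{equation}\label{bott}
[V]\in KK^K_{\dim V}(C_0(V),\CC)
\end{equation}
is invertible.

For a closed $K$-manifold $M$, Poincar\'e duality \cite{EEK,Tu2} identifies
$K^K_\bullet(M,\tau)$ with
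$KK^K_\bullet(\CC,\Gamma_0(\tau\otimes\mathrm{Cliff}(TM)))$. The bundle
$TK\cong K\times\fk$ is equivariantly $\mathrm{Spin}^c$ for the conjugation
action, so for any twist $\tau_K^K$ on $K$ we get an isomorphism
\begin{equation}\label{pd}
\mathrm{PD}\colon K^K_\bullet(K,\tau_K^K)\longrightarrow
K_K^{\bullet+\dim K}(K,\tau_K^K).
\end{equation}
When $\tau_K^K$ is compatible with the multiplication $K\times K\to K$, as in
\cite{FHT,FM}, pushing forward along this map defines the \emph{Pontryagin
product} on $K^K_\bullet(K,\tau_K^K)$. This is the ring structure to be
transported to $G$.

\section{The case of a noncompact group}

Throughout this section $G$ is a connected Lie group, $K$ is a maximal compact
subgroup, and $d=\dim G/K$. The identity component of a group $H$ is denoted by
$H^0$.

\subsection{Restricting the twists}\label{twists}

There is a $K$-invariant complement $\fp$ to $\fk$ in $\fg$, together with
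$K$-equivariant diffeomorphisms
\[
G/K\cong\fp,\qquad G\cong\fp\times K,
\]
where $K$ acts on $G$ and on itself by conjugation
\cite[Chapter XV, Theorem 3.1]{Ho}. For semi-simple groups with finite center
this is the Cartan decomposition. In particular $K$ is connected and
$\pi_1(K)=\pi_1(G)$.

Let $\tau_G^G$ be a twist on $G$ for the conjugation action, with restrictions
$\tau_K^G$ and $\tau_K^K$. Twists for a compact group are homotopy invariant
(cf.\ \cite[\S 6]{AS}), so there is an equivariant Morita equivalence, equal to
the identity over $K$, between $\tau_K^G$ and the pullback of $\tau_K^K$ to
$\fp\times K$. Thus $\Gamma_0(\tau_K^G)$ is $K$-equivariantly Morita equivalent
to $C_0(\fp)\otimes\Gamma_0(\tau_K^K)$. If $\pi_1(G)$ is torsion-free, then
\eqref{bott} gives the Thom isomorphism
\begin{equation}\label{thom}
\mathrm{th}\colon K_K^\bullet(K,\tau_K^K)\longrightarrow
K_K^{\bullet+d}(G,\tau_K^G).
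\end{equation}

\subsection{The assembly map and its cokernel}\label{assembly}

The space $G/K$ is universal for proper $G$-actions. So for a
$G$-$C^*$-algebra $A$, the assembly map of \cite{BCH} takes the form
\[
\mu_A\colon KK^G_\bullet(C_0(G/K),A)\longrightarrow K_\bullet(A\rtimes G).
\]
When $A=\Gamma_0(\tau)$ for a twist $\tau$ on $X$, its domain is written
$KK^G_\bullet(G/K,(X,\tau))$. We use the following published results.

\begin{enumerate}[(A)]
\item There is an idempotent $\gamma\in KK^G_0(\CC,\CC)$ such that, for every
$A$, the map $\mu_A$ is injective with image $\gamma\cdot K_\bullet(A\rtimes G)$.
Here $\gamma$ acts through the descent of $\gamma\otimes 1_A$
(\cite[Theorem 5.7]{Ka2} and \cite[\S 5]{Tu1}). Moreover the restriction map
\[
\res\colon KK^G_\bullet(C_0(G/K),A)\longrightarrow KK^K_\bullet(C_0(G/K),A)
\]
is bijective (\cite[Theorem 5.8]{Ka2}; see also \cite[Proposition 3.2]{MN}).
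\item The functor $A\mapsto A\rtimes G$ preserves short exact sequences
\cite[Corollary 6.9]{KW}.
\item Let $H\subseteq G$ be a closed subgroup and $D$ an $H$-$C^*$-algebra. The
assembly map of $G$ with coefficients in $\Ind_H^GD$ is bijective if and only
if that of $H$ with coefficients in $D$ is \cite[Theorems 2.2 and 2.5]{CE}.
\item Let $H$ be a second countable locally compact group with $H/H^0$
amenable. For any action of $H$ on an algebra of compact operators, the
assembly map of $H$ with these coefficients is bijective
\cite[Theorem 1.2]{CEN}.
\end{enumerate}

Suppose for the moment that $\pi_1(G)$ is torsion-free. The Green-Julg
isomorphism, the invertible class $[G/K]=[\fp]$ of \eqref{bott}, and (A) give
an isomorphism
\begin{equation}\label{delta}
\begin{aligned}
\delta_A\colon K_\bullet(A\rtimes K)\cong KK^K_\bullet(\CC,A)
&\xrightarrow{\ [G/K]\otimes\,\cdot\ }KK^K_{\bullet+d}(C_0(G/K),A)\\
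&\xrightarrow{\ \ \res^{-1}\ \ }KK^G_{\bullet+d}(C_0(G/K),A).
\end{aligned}
\end{equation}
The \emph{Connes-Kasparov map}, or Dirac induction, is the composite
$\mu_A\circ\delta_A$ (cf.\ \cite[\S 2.3]{FM}).

Now let $\pi_1(G)$ be arbitrary, and fix a $G$-space $X$ with a twist $\tau$.
For a locally closed invariant subset $Y\subseteq X$, put
\[
B_Y=\Gamma_0(\tau|_Y)\rtimes G,\qquad Q(Y)=(1-\gamma)\cdot K_\bullet(B_Y).
\]
By (A), the assembly map for $\Gamma_0(\tau|_Y)$ is bijective exactly when
$Q(Y)=0$. These graded groups have two formal properties.

\medskip\noindent\textbf{Exactness.}
\emph{A closed invariant subset $F\subseteq Y$ gives a long exact sequence}
\[
\cdots\longrightarrow Q(F)\xrightarrow{\ \partial\ }Q(Y\setminus F)
\longrightarrow Q(Y)\xrightarrow{\ \xi\mapsto\xi|_F\ }Q(F)\longrightarrow\cdots.
\]
Indeed, $0\to B_{Y\setminus F}\to B_Y\to B_F\to0$ is exact by (B). Since the
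exterior Kasparov product is commutative, $\gamma$ commutes with suspension and
with the maps induced by equivariant homomorphisms. It therefore commutes with
the boundary maps, which are built from these by means of mapping cones. So the
idempotent $1-\gamma$ cuts out a direct summand of the six-term sequence
(cf.\ \cite[Lemma 3.2]{CEN}).

\medskip\noindent\textbf{Continuity.}
\emph{Let $F$ be the intersection of a chain $\{F_\alpha\}$ of closed invariant
subsets of $Y$. If $\xi\in Q(Y)$ and $\xi|_F=0$, then $\xi|_{F_\alpha}=0$ for
some $\alpha$.}

\smallskip\noindent
Indeed, $\xi$ comes from $K_\bullet(B_{Y\setminus F})$. Every compact subset of
$Y\setminus F$ misses some $F_\alpha$, so the chain of ideals
$B_{Y\setminus F_\alpha}$ has dense union in $B_{Y\setminus F}$. As $K$-theory
commutes with inductive limits, $\xi$ comes from some
$K_\bullet(B_{Y\setminus F_\alpha})$, and then $\xi|_{F_\alpha}=0$.

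\subsection{A minimal support argument}\label{minimal}

We first give a criterion for a general action, and then check it for
conjugation.

\begin{proposition}\label{criterion}
Let $G$ be a connected Lie group and $X$ a $G$-space. Suppose that
\begin{enumerate}[\upshape(a)]
\item the component group $G_x/G_x^0$ of every stabilizer is amenable, and
\item there are continuous invariant functions $f_1,\dots,f_n\colon X\to\RR$
such that every fiber of $(f_1,\dots,f_n)$ contains at most countably many
orbits.
\end{enumerate}
Then for every twist $\tau$ on $X$ the assembly map
\[
KK^G_\bullet(G/K,(X,\tau))\longrightarrow K_\bullet(\Gamma_0(\tau)\rtimes G)
\]
is bijective.
\end{proposition}

\begin{proof}
Suppose that $Q(X)\neq0$. Among the closed invariant sets $Y\subseteq X$ with
$Q(Y)\ne0$, choose one on which as many of the $f_i$ as possible are constant,
and choose $0\neq\xi\in Q(Y)$. By continuity and Zorn's lemma, there is a
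minimal closed invariant subset of $Y$ on which the restriction of $\xi$ is
nonzero. Replace $Y$ by this subset and $\xi$ by its restriction. The number of
constant $f_i$ is still maximal, and now
\begin{equation}\label{min}
\xi|_F=0\quad\text{for every closed invariant }F\subsetneq Y.
\end{equation}

Suppose that some $f_i$ is not constant on $Y$. Choose $t$ strictly between two
of its values, and put
\[
Y_-=Y\cap\{f_i\le t\},\qquad Y_+=Y\cap\{f_i\ge t\},\qquad Y_0=Y_-\cap Y_+.
\]
More of the functions are constant on $Y_0$ than on $Y$, so $Q(Y_0)=0$. Let
$U=Y\setminus Y_-=Y_+\setminus Y_0$. By \eqref{min} we have $\xi|_{Y_-}=0$, so
$\xi$ is the image of some $\eta\in Q(U)$. The image of $\eta$ in $Q(Y_+)$ is
$\xi|_{Y_+}$, which also vanishes by \eqref{min}. But $Q(U)\to Q(Y_+)$ is
injective because $Q(Y_0)=0$. Hence $\eta=0$ and $\xi=0$, a contradiction.

So all the $f_i$ are constant on $Y$, and by (b) the nonempty locally compact
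space $Y$ consists of countably many orbits. Orbits are $\sigma$-compact, so by
Baire's theorem some orbit $\cO=G\cdot x$ has an interior point, and hence is
open in $Y$. Being locally compact, $\cO$ is homeomorphic to $G/G_x$. Sending a
section $s$ to the function $g\mapsto g^{-1}\cdot s(g\cdot x)$ therefore
identifies $\Gamma_0(\tau|_\cO)$ with $\Ind_{G_x}^G\tau_x$. By (a), (C) and (D)
we get $Q(\cO)=0$. But $\xi|_{Y\setminus\cO}=0$ by \eqref{min}, so $\xi$ comes
from $Q(\cO)$. Thus $\xi=0$, again a contradiction.
\end{proof}

\begin{proposition}\label{conjugation}
Let $G$ be a connected semi-simple Lie group. The conjugation action on $G$
satisfies \textup{(a)} and \textup{(b)}, where the $f_i(g)$ are the
coefficients of the characteristic polynomial of $\Ad_g\in GL(\fg)$.
\end{proposition}

\begin{proof}
The group $L=\Ad(G)=\Aut(\fg)^0$ is closed in $GL(\fg)$ and has Lie algebra
$\fl=\ad\fg\cong\fg$. The kernel of $\Ad$ is the center $Z$ of $G$, which is
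discrete and hence countable.

(a) Let $H$ be the centralizer of $g$ in $G$, and $M$ that of $\Ad_g$ in
$\Aut(\fg)$. Their Lie algebras are $\fh=\ker(\Ad_g-1)$ and $\ad\fh$. So
$M^0=\Ad(H^0)$, and $H/ZH^0$ embeds in $M/M^0$. The latter group is finite,
since a real algebraic set has finitely many components \cite{Wh}. Thus $H/H^0$
has an abelian subgroup of finite index, and is amenable.

(b) We claim that \emph{if $a\in L$, if $b\in GL(\fg)$ is close enough to $1$
(depending on $a$), and if $bab^{-1}\in L$, then $bab^{-1}$ is conjugate to $a$
in $L$}.

The trace form of $\mathfrak{gl}(\fg)$ restricts on $\fl$ to the Killing form,
which is nondegenerate. Hence $\mathfrak{gl}(\fg)=\fl\oplus\fm$, where
$\fm=\fl^\perp$ is stable under conjugation by $L$. Define $T\colon\fm\to\fm$
by $Tv=v-ava^{-1}$, and write $\fm=\fm'\oplus\ker T$. By the inverse function
theorem, $b=e^ue^ve^w$ with small $u\in\fl$, $v\in\fm'$ and $w\in\ker T$. Since
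$e^w$ commutes with $a$ and $e^u\in L$, the hypothesis gives $e^vae^{-v}\in L$.
So $e^vae^{-v}a^{-1}$ is an element of the closed subgroup $L$ near $1$, and
\[
\log(e^vae^{-v}a^{-1})=Tv+O(|v|^2)
\]
lies in $\fl$. Projecting to $\fm$ gives $|Tv|=O(|v|^2)$. As $T$ is injective
on $\fm'$ and $v$ is small, $v=0$. Then $bab^{-1}=e^uae^{-u}$, which proves the
claim.

Fix $a\in L$. Applied to each conjugate of $a$ that lies in $L$, the claim
shows that the $L$-conjugacy class of $bab^{-1}$ is a locally constant function
on the second countable space $\{b\in GL(\fg):bab^{-1}\in L\}$. It therefore
takes countably many values. The real matrices with a given characteristic
polynomial form finitely many similarity classes, so those in $L$ form
countably many $L$-conjugacy classes. Finally, the preimage in $G$ of the
$L$-conjugacy class of $\Ad_g$ is the countable union of the conjugacy classes
of the elements $zg$, $z\in Z$.
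\end{proof}

\begin{theorem}\label{main}
Let $G$ be a connected semi-simple Lie group, $K$ a maximal compact subgroup,
and $\tau_G^G$ any twist on $G$ for the conjugation action.
\begin{enumerate}
\item The Baum-Connes map
\[
KK^G_\bullet(G/K,(G,\tau_G^G))\longrightarrow
K_\bullet(\Gamma_0(\tau_G^G)\rtimes G)
\]
is bijective. If $\pi_1(G)$ is torsion-free, so is the Connes-Kasparov map
\[
K_\bullet(\Gamma_0(\tau_K^G)\rtimes K)\longrightarrow
K_{\bullet+d}(\Gamma_0(\tau_G^G)\rtimes G).
\]
\item If $\pi_1(G)$ is torsion-free, there are natural isomorphisms
\[
K^K_\bullet(K,\tau_K^K)\cong K_{\bullet+\dim G}(\Gamma_0(\tau_K^G)\rtimes K)
\cong KK^G_{\bullet+\dim K}(G/K,(G,\tau_G^G)).
\]
Through them, the Pontryagin product on $K^K_\bullet(K,\tau_K^K)$, whenever it
is defined, makes the other two groups into rings. The two maps in
\textup{(1)} then induce the same ring structure on
$K_\bullet(\Gamma_0(\tau_G^G)\rtimes G)$.
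\end{enumerate}
\end{theorem}

\begin{proof}
Put $A=\Gamma_0(\tau_G^G)$. As a $K$-algebra it is $\Gamma_0(\tau_K^G)$.
\begin{enumerate}
\item Proposition \ref{conjugation} lets us apply Proposition \ref{criterion}
to $X=G$, so $\mu_A$ is bijective. The Connes-Kasparov map is
$\mu_A\circ\delta_A$, and $\delta_A$ is the isomorphism \eqref{delta}.
\item The first isomorphism is the composite of \eqref{pd}, \eqref{thom} and
the Green-Julg isomorphism:
\[
K^K_\bullet(K,\tau_K^K)\xrightarrow{\mathrm{PD}}
K_K^{\bullet+\dim K}(K,\tau_K^K)\xrightarrow{\mathrm{th}}
K_K^{\bullet+\dim G}(G,\tau_K^G)\cong K_{\bullet+\dim G}(A\rtimes K).
\]
The second is $\delta_A$; note that $\dim G+d\equiv\dim K\pmod 2$. We transport
the product along these isomorphisms. The two resulting products on
$K_\bullet(A\rtimes G)$ agree because the Connes-Kasparov map is
$\mu_A\circ\delta_A$.\qedhere
\end{enumerate}
\end{proof}

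\begin{example}
For $SL(2,\RR)$, condition (b) can be seen directly from the trace. The
matrices of trace $t$ form one conjugacy class if $|t|>2$, two if $|t|<2$, and
three if $|t|=2$. For $SL(2,\CC)$ one takes the real and imaginary parts of the
trace, and each fiber contains at most two classes. How the classes fit
together as $t$ varies plays no role.
\end{example}

\begin{example}
The universal cover $G$ of $SL(2,\RR)$ is not linear. Here $K$ is trivial, so
Theorem \ref{main} gives $K_0(\Gamma_0(\tau_G^G)\rtimes G)\cong\ZZ$ and
$K_1(\Gamma_0(\tau_G^G)\rtimes G)=0$ for every twist.
\end{example}

\end{document}
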